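# Stokes flow through Poisson balls with heavy-tailed radii: Archie's law and random homogenization limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Stokes equations outside a Poisson family of overlapping balls, without the moment conditions under which the laws of Brinkman and Darcy have been derived. Two new effects appear. If the radii are spread over many scales, the holes may fill any fraction $1-\phi$ of space. The effective friction is then exactly the total Stokes drag times $\phi^{-d/(d-1)}$. This is Archie's law, and we show that its exponent stays accurate as the porosity $\phi$ tends to zero. If the largest holes do not shrink, the limit is random: it is a Stokes, Brinkman or Darcy problem outside a dense Poisson soup of balls.

## 1. Introduction

Let $D\subset\mathbb R^d$, $d\ge3$, be bounded. We consider

$$
\begin{cases}-\nu_n\Delta u_n+\nabla p_n=f,\quad \nabla\cdot u_n=0&\text{in }D\setminus H_n,\\ u_n=0&\text{on }\partial(D\setminus H_n).\end{cases}\tag{1.1}
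$$

The set $H_n$ is a union of balls whose centres and radii form a Poisson process of intensity $dx\,\Pi_n(dr)$, and $\nu_n>0$ normalizes the solution. In the standard example, the centres have intensity $\lambda\varepsilon^{-d}$ and the radii are independent copies of $\varepsilon^\alpha\rho$.

For periodic holes, Allaire [1] obtained Brinkman's equations when $\alpha=d/(d-2)$ and Darcy's law when $1<\alpha<d/(d-2)$. For random unbounded radii, Giunti and Höfer proved the convergence to Brinkman's equations of the velocity [9] and of the pressure [10], assuming $\langle\rho^{d-2+\beta}\rangle<\infty$ for some $\beta>0$. Giunti [8] derived Darcy's law in three dimensions when $\langle\rho^{3/\alpha+\beta}\rangle<\infty$. For the Poisson equation one may take $\beta=0$ [8, 11, 16]. In all these Stokes results the limit is deterministic, and the friction is the sum of the drags of the individual holes.

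The moment conditions force the holes to be uniformly small and to have vanishing total volume. We ask what the effective law is when these two properties fail. Theorem 2.1 shows that it is

$$
-\nu\Delta u+\bar\kappa\,\phi^{-\frac d{d-1}}\,u+\nabla p=f,\qquad\nabla\cdot u=0\qquad\text{in }D\setminus H.\tag{1.2}
$$

Here $\bar\kappa$ is the normalized Stokes drag of the microscopic holes, and $\phi\in(0,1]$ is the volume fraction that they leave free. The random set $H$ consists of the holes that survive in the limit. If the volume fraction of the holes vanishes, then $\phi=1$ and $H=\emptyset$, and we recover the classical laws with no moment condition. Theorem 2.2 gives two-sided bounds for the permeability that are uniform in $\phi$. It applies in particular to scale-invariant media, whose porosity tends to zero.

The factor $\phi^{d/(d-1)}$ has a simple origin. The small balls carry almost all the drag and form a Darcy medium. The larger balls carry almost all the volume and are impermeable obstacles in this medium. By Maxwell's formula, each additional volume fraction $d\tau$ of larger balls multiplies the permeability by $1-\frac d{d-1}d\tau$.

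This is Bruggeman's differential scheme [5], which Sen, Scala and Cohen [17] used to explain Archie's empirical law for the conductivity of rocks [2]. Milton [14] and Avellaneda [3] showed that such schemes are realized by specially built hierarchical composites. In our setting the balls overlap, and their radii may fill a continuum of scales. For Stokes flow at positive volume fraction, the earlier results known to us express the permeability by a corrector problem [4] or bound it variationally [15, 18, 19]. We know of no earlier proof of an exact formula for overlapping Poisson balls.

The proof compares two bounds on the mean dissipation. For the lower bound, we average out the holes from small to large. Each step is a one-line duality argument in the spirit of [15, 19]. For the upper bound, we correct a test function from large holes to small ones. The idea of covering clusters by larger balls and correcting them in order of size is due to Giunti and Höfer [9, 10]. Their construction has a bounded number of generations, and this is where $\beta>0$ is used. Ours allows any number of generations, because the covering family satisfies a one-sided Mecke formula. The smallness condition that we impose on each scale resembles those of multiscale percolation [12].

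We do not treat radius distributions in which a single scale carries a non-vanishing volume fraction, beyond the bounds of Theorem 2.2. We prove convergence of the velocity in probability, and we do not address almost sure convergence or the pressure.

## 2. Setting and main results

Let $D$ be open and bounded, with $\overline D\subset tD$ for all $t>1$. Fix an open ball $D'\supset\overline D$ centred at the origin, and let $\ell=\operatorname{diam}D'$. We identify $(x,r)$ with the open ball $B=B_r(x)$ and write $LB=B_{Lr}(x)$.

A *Poisson family with radius measure $\Pi$* is a Poisson process on $D'\times(0,\infty)$ with intensity $dx\,\Pi(dr)$. In contrast with [9, 10], centres slightly outside $D$ are allowed. The *soup* with parameters $c\ge0$ and $0<\gamma<d$ is the Poisson family with $\Pi((r,\infty))=cr^{-\gamma}$. Its union $H$ is empty if $c=0$ and dense in $D'$ if $c>0$.

Let $\Phi_n$ be Poisson families with finite radius measures $\Pi_n$, and let $H_n$ be their unions. We realize all of them on one probability space $\Omega$. Take a Poisson process $(x_i,y_i)$ of unit intensity on $D'\times(0,\infty)$. The $i$-th ball has centre $x_i$ and radius $\inf\{r>0:\Pi_n((r,\infty))\le y_i\}$ in $\Phi_n$, and radius $(c/y_i)^{1/\gamma}$ in the soup. Balls of radius zero are discarded.

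### 2.1. Notation

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^d)$, and $\|v\|_W^2=(2\pi)^{-d}\int W|\hat v|^2$ for a weight $W(\xi)$. Put

$$
\omega_d=|B_1|,\qquad m=\frac d{d-1},\qquad C_d=m\operatorname{Cap}(B_1)=m\,d(d-2)\,\omega_d ,
$$

so that $C_3=6\pi$. For a measure $\Pi$ on $(0,\infty)$, let $\Pi^\delta$ be its restriction to $(0,\delta]$, and set

$$
\kappa(\Pi)=C_d\int r^{d-2}\,d\Pi,\qquad \tau(\Pi)=\omega_d\int r^d\,d\Pi,\qquad\theta(\Pi)=\sup_{s>0}\ \omega_d\int_{(s,2s]}r^d\,d\Pi .
$$

These are the drag density, the volume density, and the largest volume density of a single scale. The porosity of the stationary model is $e^{-\tau(\Pi)}$. We will often use that

$$
\omega_d\int_{(0,s]}r^{d+p}\,d\Pi\le C_p\,\theta(\Pi)s^p,\qquad \omega_d\int_{(s,\infty)}r^{d-p}\,d\Pi\le C_p\,\theta(\Pi)s^{-p}\qquad(p>0).\tag{2.1}
$$

For $k=0,1$, let $V^k(A)$ be the space of divergence-free fields in $H^k(\mathbb R^d)$ that vanish a.e. outside $A$. For $f\in L^2(D)$, the solution $u_n$ of (1.1) is the minimizer of

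$$
J_n(v)=\nu_n\|\nabla v\|^2-2\int f\cdot v\qquad\text{on }V^1(D\setminus H_n).
$$

Minimizers of this kind are measurable, being limits of penalized problems. We write $\operatorname{Lim}a_{n,\delta}=a$ if $\lim_{\delta\to0}\limsup_{n\to\infty}|a_{n,\delta}-a|=0$.

### 2.2. Main results

We make three assumptions.

- **(A1)** $\Pi_n((r,\infty))\to cr^{-\gamma}$ for every $r>0$, where $c\ge0$ and $0<\gamma<d$.
- **(A2)** $\operatorname{Lim}\theta(\Pi_n^\delta)=0$ and $\operatorname{Lim}\tau(\Pi_n^\delta)=\bar\tau<\infty$.
- **(A3)** $\nu_n\to\nu<\infty$ and $\operatorname{Lim}\nu_n\kappa(\Pi_n^\delta)=\bar\kappa<\infty$, with $\nu+\bar\kappa>0$.

Set $\phi=e^{-\bar\tau}$ and $\mu=\bar\kappa\,\phi^{-m}$. Let $X=V^1$ if $\nu>0$, and $X=V^0$ if $\nu=0$. The solution $u$ of (1.2) is the minimizer of

$$
J(v)=\nu\|\nabla v\|^2+\mu\|v\|^2-2\int f\cdot v\qquad\text{on }X(D\setminus H),
$$

where the first term is omitted if $\nu=0$.

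**Theorem 2.1.** *Assume (A1)–(A3). For all $f,g\in L^2(D)$,*

$$
\mathbb E\Big|\int g\cdot(u_n-u)\Big|\to0 .
$$

*If $\nu>0$, then $u_n\to u$ in $L^2(\Omega\times D)$. If $c>0$ and $f\in C_0^\infty(D)$ is non-zero and divergence-free, then $0<\mathbb P(u=0)<1$. In particular, $u$ is then not deterministic.*

The second result requires no bound on the volume density. For divergence-free $f\in C_0^\infty(D)$, the Darcy flow in a medium of permeability $K$ is $Kf$. It is therefore natural to define, for $f\neq0$ and $\nu_n=1$,

$$
K_n=\|f\|^{-2}\,\mathbb E\int f\cdot u_n .
$$

**Theorem 2.2.** *For every $\sigma\in(0,1)$ there is $\theta_0=\theta_0(\sigma,d)>0$ with the following property. Suppose that $\Pi_n$ is carried by $(0,\delta_n]$ with $\delta_n\to0$, that $\theta(\Pi_n)\le\theta_0$, and that $\kappa_n=\kappa(\Pi_n)\to\infty$. Let $\phi_n=e^{-\tau(\Pi_n)}$. Then, for each $f$ as above and all large $n$,*

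$$
(1-\sigma)\,\frac{\phi_n^{\,m+\sigma}}{\kappa_n}\le K_n\le(1+\sigma)\,\frac{\phi_n^{\,m-\sigma}}{\kappa_n}.
$$

**Remark 2.3 (examples).** Let the centres have intensity $\lambda\varepsilon^{-d}$, and let the radii be independent copies of $a_\varepsilon\rho$.

(a) Let $a_\varepsilon=\varepsilon^\alpha$ with $\alpha>1$, put $\gamma=d/\alpha$, and assume that $\lambda t^\gamma\,\mathbb P(\rho>t)\to c\in[0,\infty)$ as $t\to\infty$. Then (A1) holds and $\Pi_\varepsilon((r,\infty))\le Cr^{-\gamma}$, so (A2) holds with $\bar\tau=0$. Assumption (A3) holds with the following values.

| Regime | $\nu_\varepsilon$ | $\mu$ | Limit in $D\setminus H$ |
|---|---|---|---|
| $\alpha>\frac d{d-2}$ | $1$ | $0$ | Stokes |
| $\alpha=\frac d{d-2}$, $\langle\rho^{d-2}\rangle<\infty$ | $1$ | $C_d\lambda\langle\rho^{d-2}\rangle$ | Brinkman, $H=\emptyset$ |
| $\alpha=\frac d{d-2}$, $\langle\rho^{d-2}\rangle=\infty$ | $\langle\rho^{d-2}\mathbf 1_{\rho\le\varepsilon^{-\alpha}}\rangle^{-1}$ | $C_d\lambda$ | Darcy |
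| $\alpha<\frac d{d-2}$ | $\varepsilon^{d-\alpha(d-2)}$ | $C_d\lambda\langle\rho^{d-2}\rangle$ | Darcy |

The case $c=0$ includes the moment conditions of [8, 9] with $\beta=0$.

(b) Let $\mathbb P(\rho>t)=t^{-d}$ for $t\ge1$, and take $a_\varepsilon=\varepsilon|\log\varepsilon|^{-1/d}$ and $\nu_\varepsilon=\varepsilon^da_\varepsilon^{2-d}$. Then $c=0$, and $\phi=e^{-\lambda d\omega_d}$ can be any number in $(0,1)$. For $d=3$, the limit is Darcy's law with permeability

$$
\frac{\phi^{3/2}}{6\pi\lambda\langle\rho\rangle}.
$$

(c) Theorem 2.2 applies to the scale-invariant measure $\Pi_n=\lambda\omega_d^{-1}r^{-d-1}dr$ on $(a_n,\delta_n)$, for small $\lambda$ and $a_n\ll\delta_n\to0$. It shows that $K_n/a_n^2$ lies between constant multiples of $(a_n/\delta_n)^{\lambda(m\pm\sigma)}$.

### 2.3. Proof of the main results

Both theorems follow from two non-asymptotic lemmas. In each of them, $\Phi$ is a Poisson family with finite radius measure $\Pi$, and $\kappa,\tau,\theta$ stand for $\kappa(\Pi^\delta),\tau(\Pi^\delta),\theta(\Pi^\delta)$.

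**Lemma 2.4 (lower bound).** *Let $\Pi=\Pi^\delta$ with $\delta<\operatorname{dist}(D,\partial D')$, and let $\theta$ be smaller than a dimensional constant. Every random $v\in V^1(D)$ that vanishes on the balls of $\Phi$ and has $\mathbb E\|\nabla v\|^2<\infty$ satisfies*

$$
\mathbb E\|\nabla v\|^2\ge\|\mathbb Ev\|_W^2,\qquad W(\xi)=(1-C\sqrt\theta)\Big(|\xi|^2+\kappa\max\big\{1,\ e^{(m-C\theta)\tau}(2+\delta|\xi|)^{-C\theta}\big\}\Big),
$$

*where $C=C(d)$.*

**Lemma 2.5 (test functions).** *For $\sigma\in(0,1)$ there are $\eta\in(0,\sigma]$ and $\theta_0,M,C>0$, depending only on $\sigma$ and $d$, with the following property. Let $\delta>0$ and $\theta\le\theta_0$. Then there are a finite family $\mathcal B=\mathcal B(\Phi)$ of balls with radii larger than $\delta$, and a finite measure $\Pi^+$ on $(\delta,\infty)$, such that:*

*(i) Each ball of $\Phi$ with radius larger than $\delta$ is contained in a ball of $\mathcal B$.*

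*(ii) If $F$ is bounded and does not decrease when a ball is added, then $\mathbb EF(\mathcal B)\le\mathbb EF(\Phi^+)$, where $\Phi^+$ is a Poisson family with radius measure $\Pi^+$. Moreover,*

$$
\Pi^+((r,\infty))\le\Pi((r,\infty))+C\theta\,r^{-d-1}\int_{(0,M\delta]}s^{d+1}\,\Pi(ds)\qquad(r\ge\delta).\tag{2.2}
$$

*(iii) Let $\varphi\in V^1(\mathbb R^d)$ be a function of $\mathcal B$ that vanishes on $(1+\eta)B$ for all $B\in\mathcal B$. Then there is a random $U\in V^1(\mathbb R^d)$ that vanishes on all balls of $\Phi$ and outside the $M\delta$-neighbourhood of $\operatorname{supp}\varphi$. It satisfies*

$$
\mathbb E\big[\|\nabla U\|^2\,\big|\,\mathcal B\big]\le(1+\sigma)\Big(\|\nabla\varphi\|^2+\kappa\,e^{(m+\sigma)\tau}\big(\|\varphi\|^2+\theta^{1/4}\delta^2\|\nabla\varphi\|^2\big)\Big)\tag{2.3}
$$

*and, for every $g\in H^1(\mathbb R^d)$,*

$$
\mathbb E\Big[\Big|\int g\cdot(U-\varphi)\Big|\ \Big|\ \mathcal B\Big]\le C\delta\,\|\nabla g\|\big(\|\varphi\|+\delta\|\nabla\varphi\|\big).\tag{2.4}
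$$

*Proof of Theorem 2.1.* By (A1), the radius of the $i$-th ball of $\Phi_n$ converges to that of the $i$-th ball of the soup. This gives the following closure property.

> **(C)** Let $\delta_n\to0$, and let $v_n\in V^0(D)$ vanish on the balls of $\Phi_n$ with radius larger than $\delta_n$. Then every weak limit of $v_n$ in $L^2(\Omega\times\mathbb R^d)$ belongs almost surely to $V^0(D\setminus H)$.

**Step 1: Lower bound.** Let $\delta_n\to0$ so slowly that the limits in (A2) and (A3) are attained along $\Pi_n^{\delta_n}$. Let $\bar u_n$ be the conditional expectation of $u_n$ given the balls with radius larger than $\delta_n$. Applying Lemma 2.4 conditionally, we get

$$
0\ge\mathbb EJ_n(u_n)\ge\mathbb E\Big[\|\bar u_n\|_{W_n}^2-2\int f\cdot\bar u_n\Big],
$$

where $W_n\to\nu|\xi|^2+\mu$ locally uniformly. For large $n$, the norm $\|\cdot\|_{W_n}$ uniformly controls the $L^2$ norm on $V^1(D)$. This follows from $\bar\kappa>0$, or else from $\nu>0$ and Poincaré's inequality.

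Hence $\bar u_n$ is bounded in $L^2(\Omega\times D)$. By (C) and weak lower semicontinuity on each set $\{|\xi|<R\}$,

$$
\liminf_n\mathbb EJ_n(u_n)\ge\mathbb EJ(u).\tag{2.5}
$$

We also obtain $\nu_n\mathbb E\|\nabla u_n\|^2=-\mathbb EJ_n(u_n)\le C\|f\|^2$. Use this bound for the solution with force $g$, and test its equation with a random $v\in V^1(D\setminus H_n)$. For large $n$, this gives

$$
\mathbb E\Big|\int g\cdot v\Big|\le C\|g\|\big(\nu_n\mathbb E\|\nabla v\|^2\big)^{1/2}.\tag{2.6}
$$

**Step 2: Making room around the large holes.** Fix $\sigma$. For small $\delta$ and large $n$, Lemma 2.5 applies to $\Phi_n$. Define $t>1$ by

$$
t^{d-\gamma}=(1+\eta)(1+2\eta)^\gamma .
$$

For a family $\mathcal A$ of balls, let $\psi(\mathcal A)$ minimize $J$ on $X\big(t^{-1}D\setminus\bigcup_{B\in\mathcal A}(1+2\eta)B\big)$. These minimizers are bounded in $X(D)$ by a constant independent of $\mathcal A$ and $\sigma$. The value $J(\psi(\mathcal A))$ does not decrease when balls are added or enlarged. We claim that

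$$
\limsup_{\sigma\to0}\ \limsup_{\delta\to0}\ \limsup_{n\to\infty}\ \mathbb EJ(\psi(\mathcal B))\le\mathbb EJ(u).\tag{2.7}
$$

By (A1) and (A2),

$$
\lim_n\int_{(0,M\delta]}s^{d+1}\,d\Pi_n=\frac{c\gamma}{d+1-\gamma}(M\delta)^{d+1-\gamma}.
$$

If $c=0$, then (2.2) gives $\mathbb P(\mathcal B\ne\emptyset)\to0$. The claim follows from $J(\psi(\emptyset))\le J(u(t\,\cdot))$, since $t\to1$ as $\sigma\to0$.

Let $c>0$. The convergence in (A1) is uniform on $[\delta,\ell]$, and $\operatorname{Lim}\theta(\Pi_n^\delta)=0$. So (2.2) yields, for small $\delta$ and large $n$,

$$
\Pi_n^+((r,\infty))\le(1+\eta)\,c\,r^{-\gamma}\qquad(0<r\le\ell).
$$

A ball of radius at least $\ell$ covers $D$. Property (ii) and the coupling by the variables $y_i$ therefore give $\mathbb EJ(\psi(\mathcal B))\le\mathbb EJ(\psi(\mathcal A))$, where $\mathcal A$ is the soup with parameters $(1+\eta)c$ and $\gamma$.

Let $G=\bigcup_{B\in\mathcal A}(1+2\eta)B$. By the choice of $t$, the dilated set $tG$ is the union of a soup with the *original* parameters $c,\gamma$ and with centres in $tD'$. We may thus couple $tG$ and $H$ so that they agree in $D$, except on an event of probability at most

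$$
c\,|tD'\setminus D'|\operatorname{dist}(D,\partial D')^{-\gamma}.
$$

Outside this event, $u(t\,\cdot)$ competes with $\psi(\mathcal A)$. On this event we use the competitor $0$. Letting $t\to1$, we obtain (2.7) by dominated convergence.

**Step 3: Upper bound.** Let $\varphi$ be the convolution of $\psi=\psi(\mathcal B)$ with a mollifier supported in $B_{\eta\delta}$. Then $\varphi$ vanishes on $(1+\eta)B$ for all $B\in\mathcal B$, and

$$
\|\varphi\|\le\|\psi\|,\qquad\nu\|\nabla\varphi\|^2\le\nu\|\nabla\psi\|^2,\qquad\delta\|\nabla\varphi\|\le C\eta^{-1}\|\psi\|.
$$

For small $\delta$, the field $U$ of Lemma 2.5 belongs to $V^1(D\setminus H_n)$.

In (2.3) and (2.4), let first $n\to\infty$, then $\delta\to0$, and then $\sigma\to0$. A diagonal argument produces $\delta_n\to0$, fields $U_n\in V^1(D\setminus H_n)$, and uniformly bounded fields $\psi_n\in X(D)$. By (i), $\psi_n$ vanishes on the balls of $\Phi_n$ with radius larger than $\delta_n$. Moreover,

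$$
\limsup_n\mathbb EJ(\psi_n)\le\mathbb EJ(u),\qquad\limsup_n\mathbb E\big[\nu_n\|\nabla U_n\|^2-\nu\|\nabla\psi_n\|^2-\mu\|\psi_n\|^2\big]\le0,
$$

and $\mathbb E|\int g\cdot(U_n-\psi_n)|\to0$ for $g\in H^1$. By (2.6), the last limit extends to all $g\in L^2(D)$. Therefore

$$
\limsup_n\mathbb EJ_n(U_n)\le\mathbb EJ(u).\tag{2.8}
$$

**Step 4: Conclusion.** By (C), every weak limit of $\psi_n$ is admissible for $J$. It has minimal energy, so it equals $u$. Since $u_n$ is a minimizer, (2.5) and (2.8) give

$$
\nu_n\mathbb E\|\nabla(u_n-U_n)\|^2=\mathbb EJ_n(U_n)-\mathbb EJ_n(u_n)\to0.
$$

The convergence $\mathbb EJ(\psi_n)\to\mathbb EJ(u)$ upgrades the weak convergence of $\psi_n$ to strong convergence in $L^2(\Omega\times D)$. Together with (2.6), this proves the first assertion. If $\nu>0$, then $u_n$ is bounded in $H^1$ by a deterministic constant, and Rellich's theorem gives the second.

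For the last assertion, note that $u=0$ when a ball of the soup covers $D$, which has positive probability. Conversely, fix $\sigma$ and a small $\delta$, and apply Lemma 2.5 to $\varphi=f\mathbf 1_{\{\mathcal B=\emptyset\}}$. Testing (1.1) with $U$ gives

$$
\Big(\mathbb E\int f\cdot U\Big)^2\le\Big(\mathbb E\int f\cdot u_n\Big)\,\nu_n\mathbb E\|\nabla U\|^2.\tag{2.9}
$$

By (2.4), $\mathbb E\int f\cdot U\ge\frac12\|f\|^2\,\mathbb P(\mathcal B=\emptyset)$. By (ii), this probability is bounded below as $n\to\infty$. By (2.3), $\nu_n\mathbb E\|\nabla U\|^2$ is bounded. Hence $\mathbb E\int f\cdot u>0$. ∎

*Proof of Theorem 2.2.* Apply Lemma 2.4 with $\delta=\delta_n$. The quantity $K_n\|f\|^2=\mathbb E\|\nabla u_n\|^2$ is at least $\|\mathbb Eu_n\|_W^2$ and at most $\|\mathbb Eu_n\|_W\|f\|_{1/W}$. Thus

$$
K_n\|f\|^2\le\|f\|_{1/W}^2\le\frac{\phi_n^{\,m-C\theta_0}}{(1-C\sqrt{\theta_0})\,\kappa_n}\,(2\pi)^{-d}\int(2+\delta_n|\xi|)^{C\theta_0}|\hat f|^2\,d\xi .
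$$

For small $\theta_0$ and large $n$, this is the upper bound.

For the lower bound, fix a small $\delta$ and apply Lemma 2.5 to $\varphi=f\mathbf 1_{\{\mathcal B=\emptyset\}}$. By (2.1) and (2.2), $\mathbb P(\mathcal B\ne\emptyset)\le C\delta^{-d-1}\delta_n\to0$. Insert (2.3) and (2.4) into (2.9) and use $\kappa_n\to\infty$. This gives

$$
\liminf_nK_n\,\kappa_n\,\phi_n^{-m-\sigma}\ge\frac{1-O(\delta)}{1+\sigma},
$$

which exceeds $1-\sigma$ for small $\delta$. ∎

## 3. Proof of Lemma 2.5

### 3.1. Strategy

We make the field vanish on one ball at a time, in order of decreasing size. The basic operation is given by the next lemma, which is proved in the Appendix.

**Lemma 3.1.** *For $\sigma\in(0,1)$ there are $\eta\in(0,\sigma]$, $L\ge3$ and $C$ with the following property. For each ball $B$ of radius $r$ there are linear operators $T_B^0,T_B^1$ on $V^1(\mathbb R^d)$ such that, for $T=T_B^0$ and $T=T_B^1$, we have $TU=0$ on $(1+\eta)B$ and $TU=U$ outside $LB$. Moreover,*

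$$
\|TU-U\|+r\|\nabla(TU-U)\|\le C\big(\|U\|_{L^2(LB)}+r\|\nabla U\|_{L^2(LB)}\big),\tag{3.1}
$$

$$
\|TU\|^2-\|U\|^2\le k_0\,\omega_dr^d\,|\bar U|^2+Cr^2\|\nabla U\|_{L^2(LB)}^2,\tag{3.2}
$$

$$
\|\nabla TU\|^2-\|\nabla U\|^2\le k_1\,r^{d-2}\,|\bar U|^2+C\|\nabla U\|_{L^2(LB)}^2,\tag{3.3}
$$

*where $\bar U$ is the mean of $U$ over $LB$. For $T_B^0$ one may take $k_0=(1+\frac\sigma4)m$ and $k_1=C$. For $T_B^1$ one may take $k_0=C$ and $k_1=(1+\frac\sigma4)C_d$.*

We use $T^1$, which is nearly optimal for Stokes flow, on balls much smaller than the screening length $\kappa^{-1/2}$. On the other balls we use $T^0$, which is nearly optimal for Darcy flow.

A correction may destroy the zero values created earlier. The layer $(1+\eta)B\setminus B$ absorbs this effect, provided that the later balls near $B$ are much smaller than $B$. We arrange this by merging nearby balls of comparable size.

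In this section $M=5L/\eta$, constants depend on $\sigma$ and $d$, and $\theta_0$ is small in terms of them.

### 3.2. Geometric properties of the holes

An ordered pair of distinct balls $(x,r),(x',r')$ is *in conflict* if

$$
r/M\le r'\le\min\{r,\delta\}\qquad\text{and}\qquad|x-x'|\le Mr .
$$

*Merging* replaces such a pair by the ball $(x,(M+1)r)$, which contains both. Starting from $\Phi$, we merge the lexicographically first pair in conflict, and repeat until no conflict is left. Call the resulting family $\mathcal M=\mathcal M(\Phi)$.

**Lemma 3.2.** *There is a finite measure $\Pi^*\ge\Pi$ such that, for every measurable $G\ge0$,*

$$
\mathbb E\sum_{B\in\mathcal M}G(B,\mathcal M\setminus\{B\})\le\int\!\!\int_{D'}\mathbb E\,G((x,r),\mathcal M)\,dx\,\Pi^*(dr).\tag{3.4}
$$

*Moreover, $\theta((\Pi^*)^\delta)\le2\theta$, and for $0\le p\le d+1$ and $R>0$,*

$$
\int_{(0,R]}r^p\,d\Pi^*\le(1+C\theta)\int_{(0,R]}r^p\,d\Pi,\qquad\int r^{d+1}\,d(\Pi^*-\Pi)\le C\theta\int_{(0,M\delta]}r^{d+1}\,d\Pi.\tag{3.5}
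$$

*Proof.* For a measure $\Sigma$, let $Q\Sigma$ be the image under $r\mapsto(M+1)r$ of the measure

$$
\omega_d(Mr)^d\,\Sigma^\delta([r/M,r])\,\Sigma(dr).
$$

Set $\Sigma_0=\Pi$ and $\Sigma_{k+1}=\Pi+Q\Sigma_k$. This sequence increases, and we let $\Pi^*$ be its limit.

The density in the definition of $Q$ is at most $C\theta(\Sigma^\delta)\mathbf 1_{r\le M\delta}$. Hence $\theta(\Sigma_{k+1}^\delta)\le\theta+C\theta(\Sigma_k^\delta)^2$, and $\theta(\Sigma_k^\delta)\le2\theta$ by induction. It follows that

$$
\int_{(0,R]}r^p\,dQ\Sigma_k\le C\theta\int_{(0,\min\{R,M\delta\}]}r^p\,d\Sigma_k ,
$$

and (3.5) follows by iteration.

Each $B\in\mathcal M$ is the root of an ordered binary tree that records its mergers. Its leaves form a subfamily $\Phi_B\subset\Phi$. We have

$$
\mathcal M(\Phi\setminus\Phi_B)=\mathcal M(\Phi)\setminus\{B\}.\tag{3.6}
$$

Indeed, each merger involves either two balls of this tree or none. A merger of the second kind picks the first pair in conflict, and this is also the first such pair outside the tree.

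By (3.6), the left-hand side of (3.4) is at most the expected sum of $G\big(\text{root},\mathcal M(\Phi\setminus\text{leaves})\big)$ over all trees with distinct leaves in $\Phi$ in which every merged pair is in conflict. We now use the multivariate Mecke formula [13, Chapter 4]. For a Poisson process $\Phi$ of intensity $\Lambda$ and $h\ge0$, it states that

$$
\mathbb E\sum_{B_1,\dots,B_j\in\Phi\text{ distinct}}h\big(B_1,\dots,B_j,\Phi\setminus\{B_1,\dots,B_j\}\big)=\int\mathbb E\,h(B_1,\dots,B_j,\Phi)\,d\Lambda^j .
$$

For each shape of tree, the sum becomes an integral of $\mathbb EG(\text{root},\mathcal M)$ over the leaves. By induction on $k$, the image under the root map of these measures, summed over all shapes of height at most $k$, is at most $\mathbf 1_{D'}dx\,\Sigma_k(dr)$. The induction step consists in integrating over the second ball of the last merger, and this is the definition of $Q$. Letting $k\to\infty$ proves (3.4). ∎

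### 3.3. Construction and estimates

**Step 1: The large balls.** Let $\mathcal B$ consist of the balls of $\mathcal M$ with radius larger than $\delta$, and let $\Pi^+$ be the restriction of $\Pi^*$ to $(\delta,\infty)$. Property (i) is clear, and (2.2) follows from (3.5).

The comparison in (ii) is a known consequence of an inequality like (3.4), see [7]. We include the short argument. For $t\in[0,1]$, let $\mathcal N_t(\mathcal A)$ be obtained from a family $\mathcal A$ by keeping each ball with probability $1-t$ and adding an independent Poisson family with radius measure $t\Pi^+$. Put

$$
G_t(B,\mathcal A)=\mathbb E\big[F(\mathcal N_t(\mathcal A)\cup\{B\})-F(\mathcal N_t(\mathcal A))\big]\ge0 .
$$

Then, by (3.4),

$$
\frac d{dt}\mathbb EF(\mathcal N_t(\mathcal B))=\int\!\!\int_{D'}\mathbb EG_t((x,r),\mathcal B)\,dx\,d\Pi^+-\mathbb E\sum_{B\in\mathcal B}G_t(B,\mathcal B\setminus\{B\})\ge0 .
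$$

Comparing $t=0$ and $t=1$ proves (ii).

**Step 2: Definition and zero set of $U$.** If $\Pi^\delta=0$, take $U=\varphi$. Otherwise set

$$
s=(\sqrt\theta/\kappa)^{1/2}.\tag{3.7}
$$

Starting from $\varphi$, treat the balls of $\mathcal M\setminus\mathcal B$ in order of decreasing radius. Apply $T_B^0$ if the radius is larger than $s$, and $T_B^1$ otherwise. Two of these balls with equal radii have disjoint $L$-dilates, so their order is irrelevant. Let $U_t$ be the field obtained after treating the balls with radius larger than $t$, and let $U=U_0$.

Suppose that at some stage the field vanishes outside a closed set $S$. By (3.1), $T_B$ leaves the field unchanged if it vanishes on $LB$. Hence $U$ vanishes outside the union of $S$ and of all *chains* $LB_1\cup\dots\cup LB_j$. Here $B_1,\dots,B_j$ are treated after that stage and in this order, $LB_1$ meets $S$, and $LB_{i+1}$ meets $LB_i$.

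Since $\mathcal M$ has no conflicts, the radii along a chain satisfy $r_{i+1}<r_i/M$. So the chain has diameter at most $4Lr_1\le M\delta$. Taking $S=\operatorname{supp}\varphi$ proves the statement on the support of $U$.

Now let $B=(x,r)\in\mathcal M$. The field vanishes on $(1+\eta)B$ at the start if $B\in\mathcal B$, and just after treating $B$ otherwise. Take $S=\mathbb R^d\setminus(1+\eta)B$, and suppose that a chain meets $B$. Then the centre of $B_1$ is within distance $r+4Lr_1\le Mr$ of $x$. Since there is no conflict, $r_1<r/M$. The chain then has diameter less than $4Lr/M<\eta r$, so it cannot meet both $B$ and $S$. This contradiction shows that $U$ vanishes on every ball of $\mathcal M$, and hence on every ball of $\Phi$.

**Step 3: Energy estimates.** Removing a ball of radius at most $\delta$ from $\mathcal M$ does not change $\mathcal B$. For such balls, (3.4) therefore also holds conditionally on $\mathcal B$. From now on all expectations are conditional on $\mathcal B$, so that $\varphi$ is fixed. Put

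$$
a(t)=\mathbb E\|U_t\|^2,\qquad b(t)=\mathbb E\|\nabla U_t\|^2,\qquad d\tau^*=\omega_dr^d\,\Pi^*(dr)\ \text{ on }(0,\delta].
$$

By (3.1), $\|U_t\|^2+t^2\|\nabla U_t\|^2\le C^{\#\Phi}(\|\varphi\|^2+\delta^2\|\nabla\varphi\|^2)$. Since $\#\Phi$ has all exponential moments, $a$ and $b$ are bounded on every interval $[t,\delta]$ with $t>0$.

A ball $B$ of radius $r$ acts on the restriction of $U_r$ to $LB$, and $U_r$ is determined by $\mathcal M\setminus\{B\}$. We sum (3.2) and (3.3) over the balls, apply (3.4), and integrate over the centre. This yields

$$
a(t)\le\|\varphi\|^2+\int_{(t,\delta]}\big(k_0\,a+Cr^2b\big)\,d\tau^*,\tag{3.8}
$$

$$
b(t)\le\|\nabla\varphi\|^2+\int_{(t,\delta]}\big(k_1\omega_d^{-1}r^{-2}a+Cb\big)\,d\tau^*.\tag{3.9}
$$

Here $k_0=(1+\frac\sigma4)m$ on $(s,\delta]$, $k_1=(1+\frac\sigma4)C_d$ on $(0,s]$, and both equal $C$ elsewhere. By (2.1), Lemma 3.2 and (3.7),

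$$
\tau^*((0,s])\le Cs^2\kappa=C\sqrt\theta,\qquad\int_{(s,\delta]}r^{-2}\,d\tau^*\le C\theta s^{-2}=C\sqrt\theta\,\kappa.\tag{3.10}
$$

Let $E(t)=\int_{(t,\delta]}r^2b\,d\tau^*$. Insert (3.9) into this integral, exchange the order of integration, and use $\int_{(0,r]}r'^2\,d\tau^*\le C\theta r^2$. We get

$$
E(t)\le C\theta\Big(\delta^2\|\nabla\varphi\|^2+\int_{(t,\delta]}a\,d\tau^*+E(t)\Big),
$$

and the last term can be absorbed on the left. Define

$$
N=\|\varphi\|^2+\theta^{1/4}\delta^2\|\nabla\varphi\|^2,\qquad A(t)=N\exp\int_{(t,\delta]}(k_0+C\theta)\,d\tau^* .
$$

Then (3.8) and Gronwall's lemma give

$$
a(t)\le N+\int_{(t,\delta]}(k_0+C\theta)\,a\,d\tau^*\le A(t),\qquad E(t)\le C\theta^{3/4}A(t).\tag{3.11}
$$

By (3.5) and (3.10),

$$
A(0)\le(1+C\sqrt\theta)\,N\,e^{(m+\sigma)\tau}.
$$

We return to (3.9). By (3.5) and (3.10), the term containing $a$ is at most $(1+\frac\sigma4+C\sqrt\theta)\kappa A(0)$. The integral of $b$ over $(s,\delta]$ is at most $s^{-2}E(s)\le C\theta^{1/4}\kappa A(0)$. By Gronwall's lemma, the integral of $b$ over $(t,s]$ contributes a factor $e^{C\sqrt\theta}$. Thus, for every $t>0$,

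$$
b(t)\le(1+C\sqrt\theta)\Big(\|\nabla\varphi\|^2+\big(1+\tfrac\sigma4+C\theta^{1/4}\big)\kappa A(0)\Big).
$$

Since $U_t=U$ for small $t$, Fatou's lemma gives (2.3).

**Step 4: Conclusion.** The increment $T_BU_r-U_r$ is divergence-free and has compact support, so it has mean zero. By Poincaré's inequality for $g$ and by (3.1), its scalar product with $g$ is at most

$$
Cr\,\|\nabla g\|_{L^2(LB)}\big(\|U_r\|_{L^2(LB)}+r\|\nabla U_r\|_{L^2(LB)}\big)
$$

in absolute value. By (3.4) and the Cauchy–Schwarz inequality,

$$
\mathbb E\Big|\int g\cdot(U-\varphi)\Big|\le C\|\nabla g\|\int r\,(a+r^2b)^{1/2}\,d\tau^* .
$$

From (3.9) and (3.11) we have $t^2b(t)\le\delta^2\|\nabla\varphi\|^2+CA(t)$. Each dyadic interval has $\tau^*$-measure at most $2\theta$, so $A(t)\le N(2\delta/t)^{C\theta}\le2N\delta/t$. The last integral is therefore at most

$$
C\big(\|\varphi\|+\delta\|\nabla\varphi\|\big)\int\sqrt{r\delta}\,d\tau^*\le C\theta\delta\big(\|\varphi\|+\delta\|\nabla\varphi\|\big).
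$$

This proves (2.4) and completes the proof of Lemma 2.5. ∎

## 4. Proof of Lemma 2.4

Here constants depend only on $d$. We may assume that $\Pi\ne0$. Let $\chi$ be the uniform probability measure on the unit sphere or on the unit ball, and let $\chi_r$ be its dilation by $r$. In both cases,

$$
1\ge\hat\chi(\zeta)^2\ge1-|\zeta|^2 .
$$

**Step 1: Averaging over one family.** Let $W$ be a radial weight with $|\xi|^2\le W\le C_W(1+|\xi|^2)$. Define

$$
I(r)=\frac1m(2\pi)^{-d}\int\frac{\hat\chi(r\xi)^2}{W(\xi)}\,d\xi,\qquad W'(\xi)=W(\xi)+\int\frac{\hat\chi(r\xi)^2}{I(r)}\,\Pi(dr).
$$

Then $W'$ is a weight of the same kind. We claim that every $v$ as in the lemma satisfies

$$
\mathbb E\|v\|_W^2\ge\|\bar v\|_{W'}^2,\qquad\bar v=\mathbb Ev.\tag{4.1}
$$

Consider the Hilbert space of divergence-free fields with norm $\|\cdot\|_W$. On it, the functional $w\mapsto e\cdot(\chi_r*w)(x)$ has squared norm at most $I(r)|e|^2$. This is because only the projection of $e$ onto $\xi^\perp$ contributes, and its squared length has angular mean $|e|^2/m$.

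For $B=(x,r)$, let $z_B$ represent this functional with $e=(\chi_r*\bar v)(x)/I(r)$. Then

$$
\|z_B\|_W^2\le\langle z_B,\bar v\rangle_W=\frac{|(\chi_r*\bar v)(x)|^2}{I(r)} .
$$

The function $\chi_r*\bar v$ is supported in $D'$. By Plancherel's theorem, the integral of the right-hand side against $\mathbf 1_{D'}dx\,\Pi(dr)$ is therefore $P=\|\bar v\|_{W'}^2-\|\bar v\|_W^2$.

Let $Z=\sum_{B\in\Phi}z_B-\mathbb E\sum_{B\in\Phi}z_B$. The variance formula for Poisson sums gives $\mathbb E\|Z\|_W^2\le P$. Since $v$ vanishes on each $B\in\Phi$, we have $\langle v,z_B\rangle_W=0$ for these balls. Hence $\mathbb E\langle v-\bar v,Z\rangle_W=-P$. By the Cauchy–Schwarz inequality, $\mathbb E\|v-\bar v\|_W^2\ge P$, which is (4.1).

**Step 2: The small balls.** Let $s$ be as in (3.7). Let $\Phi^{(0)}$ consist of the balls with radius in $(0,s]$, and $\Phi^{(j)}$ of those with radius in $(2^{j-1}s,2^js]$. Here $1\le j\le j_*$, and $j_*\ge0$ is minimal with $2^{j_*}s\ge\delta$. These families are independent, and we denote their radius measures by $\Pi^{(j)}$.

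Let $v_j$ be the conditional expectation of $v$ given $\Phi^{(j)},\dots,\Phi^{(j_*)}$, and let $v_{j_*+1}=\mathbb Ev$. The field $v_j$ vanishes on the balls of $\Phi^{(j)}$. Set $W_0=|\xi|^2$, and let $W_{j+1}=W_j'$ be computed with $\Pi^{(j)}$. We take for $\chi$ the measure on the sphere when $j=0$, and on the ball when $j\ge1$. Applying (4.1) conditionally gives $\mathbb E\|v_j\|_{W_j}^2\ge\mathbb E\|v_{j+1}\|_{W_{j+1}}^2$. Hence

$$
\mathbb E\|\nabla v\|^2\ge\|\mathbb Ev\|_{W_{j_*+1}}^2 .
$$

It remains to bound $W_{j_*+1}$ from below.

For $j=0$ we have $1/I(r)=m\operatorname{Cap}(B_r)=C_dr^{d-2}$. As in (3.10), $\tau(\Pi^{(0)})\le C\sqrt\theta$ and $\kappa(\Pi^{(0)})\ge(1-C\sqrt\theta)\kappa$. Therefore

$$
W_1\ge|\xi|^2+\kappa(\Pi^{(0)})-C\tau(\Pi^{(0)})|\xi|^2\ge q\,(|\xi|^2+\kappa),\qquad q=1-C\sqrt\theta .
$$

**Step 3: The larger balls.** For $j\ge1$ and a constant $m'\in(0,m]$ to be chosen, put

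$$
\alpha_j(\xi)=\omega_d\int r^d\,\hat\chi(r\xi)^2\,d\Pi^{(j)}\le\theta,\qquad\Lambda_j=\prod_{1\le i<j}(1+m'\alpha_i).
$$

We have $0\le\alpha_i(0)-\alpha_i(\xi)\le\theta\min\{1,(2^is|\xi|)^2\}$. Summing over $i<j$, we obtain

$$
1\le\frac{\Lambda_j(0)}{\Lambda_j(\xi)}\le(2+r|\xi|)^{C\theta}\qquad\text{for }r\ge2^{j-1}s,\tag{4.2}
$$

with $C$ independent of $m'$.

We prove by induction that $W_j\ge q(|\xi|^2+\kappa\Lambda_j)$. For $j=1$ this is Step 2. Suppose that it holds for $j$, and let $r\in(2^{j-1}s,2^js]$. By (4.2),

$$
I(r)\le\frac{(2\pi)^{-d}r^{-d}}{m\,q\,\kappa\,\Lambda_j(0)}\int\hat\chi(\zeta)^2(2+|\zeta|)^{C\theta}\,d\zeta\le\frac{1+C_1\theta}{m\,q\,\kappa\,\Lambda_j(0)\,\omega_dr^d}.
$$

Here $C_1=C_1(d)$, and we used $(2\pi)^{-d}\int\hat\chi^2=1/\omega_d$ and $\hat\chi(\zeta)^2\le C(1+|\zeta|)^{-d-1}$. With the choice $m'=m/(1+C_1\theta)$, this gives

$$
W_{j+1}\ge W_j+q\kappa\,\Lambda_j(0)\,m'\alpha_j\ge q(|\xi|^2+\kappa\Lambda_{j+1}),
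$$

which closes the induction.

Finally, $\Lambda_{j_*+1}\ge1$ and

$$
\log\Lambda_{j_*+1}(0)\ge m'(1-\theta)\big(\tau-\tau(\Pi^{(0)})\big)\ge(m-C\theta)\tau-C\sqrt\theta .
$$

If $j_*\ge1$, we apply (4.2) with $r=2\delta$ to pass from $\xi=0$ to general $\xi$. If $j_*=0$, then $\Lambda_1$ is constant and there is nothing to do. This proves the lemma. ∎

## 5. Appendix

*Proof of Lemma 3.1.* By scaling, we may take $B=B_1(0)$.

Let $h\in C_0^\infty(\mathbb R^d)$ be radial, equal to $1$ near $\overline{B_1}$, and of mean zero. By Newton's theorem, the decaying solution of $\Delta\Psi=h$ has compact support. The matrix field

$$
w=m\,(h\,\mathrm I-\nabla^2\Psi)
$$

is smooth and compactly supported, and its columns are divergence-free. Near $\overline{B_1}$ we have $\nabla^2\Psi=\mathrm I/d$, so $w=\mathrm I$ there. By Plancherel's theorem,

$$
\|we\|^2=m\|h\|^2|e|^2,\qquad\|\nabla(we)\|^2=m\|\nabla h\|^2|e|^2\qquad(e\in\mathbb R^d).
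$$

The infimum of $\|h\|^2$ over such $h$ is $\omega_d$, and the infimum of $\|\nabla h\|^2$ is $\operatorname{Cap}(B_1)$. Indeed, the mean can be removed at arbitrarily small cost by subtracting a bump supported in a large annulus. For $T^0$, choose $h$ that nearly attains the first infimum. For $T^1$, choose $h$ that nearly attains the second. Then choose $\eta\le\sigma$ and $L\ge3$ so that both fields $w$ equal $\mathrm I$ on $B_{1+\eta}$ and are supported in $B_L$.

Let $\zeta\in C_0^\infty(B_L)$ equal $1$ on $B_2$. The function $\nabla\zeta\cdot(U-\bar U)$ has mean zero. By Bogovskii's theorem [6, Section III.3], it is the divergence of a field $y\in H_0^1(B_L\setminus\overline{B_2})$. This field depends linearly on $U$ and satisfies $\|y\|_{H^1}\le C\|U-\bar U\|_{L^2(B_L)}$. Define

$$
TU=U-w\bar U-\zeta\,(U-\bar U)+y .
$$

This field is divergence-free, vanishes on $B_{1+\eta}$, equals $U$ outside $B_L$, and satisfies (3.1). By Poincaré's inequality, on $B_L$ we have

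$$
TU=(\mathrm I-w)\bar U+R,\qquad\|R\|_{H^1(B_L)}\le C\|\nabla U\|_{L^2(B_L)} .
$$

Young's inequality now gives (3.3). Since $\int w=0$,

$$
\int_{B_L}|(\mathrm I-w)\bar U|^2=|B_L|\,|\bar U|^2+\|w\bar U\|^2,\qquad\text{while}\qquad\int_{B_L}|U|^2\ge|B_L|\,|\bar U|^2 .
$$

Young's inequality, with a parameter that is small compared with $\sigma/|B_L|$, gives (3.2). ∎
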